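# A short elementary proof of the Gao–Han–Zhao tiling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Han and Zhao found a minimum codegree condition, with a second-order term given by a Turán number, that forces a perfect tiling by a complete $k$-partite $k$-graph $K$ with $\gcd(K)=1$. We give a short proof from first principles. It uses no regularity lemma, no absorbers, no fractional tilings and no concentration inequalities. It also applies, at no extra cost, to $k$-partite $k$-graphs that are not complete.

## 1. Introduction

A *$k$-graph* is a $k$-uniform hypergraph. Its *minimum codegree* $\delta_{k-1}$ is the least number of edges containing a $(k-1)$-set of vertices. A *$K$-tiling* is a family of vertex-disjoint copies of $K$, and a *$K$-factor* is a $K$-tiling that covers every vertex. We write $\operatorname{ex}(n,K)$ for the largest number of edges in a $K$-free $k$-graph on $n$ vertices, and $K^{(k)}(b_1,\dots,b_k)$ for the complete $k$-partite $k$-graph with classes of sizes $b_1,\dots,b_k$.

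Let $K$ be a $k$-partite $k$-graph with $m$ vertices and at least one edge. A *shape* is a vector $(b_1,\dots,b_k)$ such that $K$ is a spanning subgraph of $K^{(k)}(b_1,\dots,b_k)$. Let $a$ be the smallest entry of any shape, and put $\sigma=a/m$. Let $\gcd(K)$ be the greatest common divisor of the differences $b_i-b_j$, taken over all shapes.

Suppose that $\gcd(K)=1$. Then the numbers $b-a$, where $b$ runs over the entries of shapes, also have greatest common divisor $1$. Let $C\ge0$ be the least integer such that every integer that is at least $C$ is a sum of such numbers. For $n$ divisible by $m$, put

$$
N=(1-\sigma)n,\qquad f(n)=\max_{1-C\le i\le 1}\ k\operatorname{ex}(N+i,K)\binom{N+i}{k-1}^{-1}.
$$

**Theorem 1.** *Let $k\ge3$, let $K$ be a $k$-partite $k$-graph with $\gcd(K)=1$, and let $n$ be a sufficiently large multiple of $m$. Then every $k$-graph $H$ on $n$ vertices with*

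$$
\delta_{k-1}(H)\ge\sigma n+\lfloor f(n)\rfloor+C \tag{1}
$$

*has a $K$-factor.*

### Previous results

Mycroft [8] proved, using the hypergraph blow-up lemma, that codegree $\sigma n+o(n)$ suffices. He conjectured that the term $o(n)$ can be replaced by a constant.

Gao, Han and Zhao [3, Theorem 1.3] proved Theorem 1 for $K=K^{(k)}(a_1,\dots,a_k)$ with $a_1\le\dots\le a_k$, and with $f(n)$ in place of $\lfloor f(n)\rfloor$. For such $K$ the shapes are the permutations of $(a_1,\dots,a_k)$. So $\sigma=a_1/m$, and $C-1$ is the Frobenius number of $a_2-a_1,\dots,a_k-a_1$, exactly as in their statement. They also showed that the term $f(n)$ is asymptotically best possible for infinitely many $K$, and they disproved Mycroft's conjecture.

Lang [6] later derived Mycroft's theorem from a general tiling framework that avoids regularity. That derivation gives the threshold up to $o(n)$, so it does not give the term $f(n)+C$. I know of no proof of the Gao–Han–Zhao theorem other than the original one.

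### What is new

The main contribution is the proof. As in [3], we distinguish whether or not $H$ has a sparse set of $N$ vertices. The three technical components of [3] are replaced as follows.

| Task | In [3] | Here |
|---|---|---|
| Almost perfect tiling | Weak hypergraph regularity, fractional homomorphic tilings and a stability analysis | One exchange in a largest tiling (§3, Step 1) |
| Completing the tiling | Lattice-based absorption, using four lemmas from earlier papers | Passing residues modulo $m$ from tile to tile (§3, Steps 2 and 3) |
| Finishing the sparse case | The Lu–Székely packing theorem, a random reservoir and Hall's theorem | One cyclic shift (§4, Step 3) |

The first two replacements work together. The exchange leaves only a bounded number of vertices uncovered, so only a bounded number of repairs are needed and nothing has to be reserved in advance. The only extremal tool is Erdős's theorem on complete partite subgraphs, and we include its short proof.

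The statement is also somewhat stronger than that of [3], in two ways.

* $K$ need not be complete. In particular, Mycroft's conjecture holds for every $K$ with $\gcd(K)=1$ and $\operatorname{ex}(n,K)=O(n^{k-1})$.
* The floor in (1) gives the sharp upper bounds of [3, Theorem 1.5] with no further argument. For $K=K^{(k)}(1,\dots,1,2)$, being $K$-free means that every $(k-1)$-set lies in at most one edge. So $\lfloor f(n)\rfloor$ is $1$ if a Steiner system $S(k-1,k,N+1)$ exists and is $0$ otherwise, while $C=0$.

### Sources of ideas

Using large complete blow-ups in place of regular partitions is in the spirit of Khan [4], Lang [6], and Lang and Sanhueza-Matamala [7]. Large tiles that are slightly more balanced than $K$, and so tolerate deletions, appear in the work of Kühn and Osthus [5] and Mycroft [8]. Enlarging a matching through vertices with many neighbours in the uncovered set is a standard idea; see Rödl, Ruciński and Szemerédi [9]. Steps 1 and 2 of §4 streamline the corresponding steps of [3]. The cyclic shift goes back to Daykin and Häggkvist [1].

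## 2. Preliminaries

From now on $K$, $n$ and $H$ are as in Theorem 1. Let $V=V(H)$, and let $e(S)$ be the number of edges of $H$ inside $S$. Fix a shape $(a_1,\dots,a_k)$ with $a_1=a$.

For nonempty sets $X_1,\dots,X_k\subseteq V$, not necessarily disjoint, let $d(X_1,\dots,X_k)$ be the probability that $\{x_1,\dots,x_k\}$ is an edge when the $x_i\in X_i$ are chosen independently and uniformly. In the arguments of $d$ we write $v$ for $\{v\}$, and $X^j$ for $j$ repetitions of $X$. We use two simple facts.

**(D1)** Replacing one argument $X$ by $X'$ changes $d$ by at most $|X\triangle X'|/|X|$.

**(D2)** If each of $X_2,\dots,X_{k-1}$ has at least $z$ elements, then

$$
d(X_1,\dots,X_{k-1},Z)\ge\sigma-\frac{k^2}{z}-\frac{|V\setminus Z|}{n}.
$$

For (D1), the given ratio bounds the total variation distance between the uniform distributions on $X$ and $X'$. For (D2), the vertices $x_1,\dots,x_{k-1}$ are distinct with probability at least $1-k^2/z$. When they are, they form an edge with at least $\sigma n-|V\setminus Z|$ vertices of $Z$.

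**Lemma 2** (Erdős [2]). *Let $r,c\ge1$ be integers and let $\varepsilon>0$. Let $X_1,\dots,X_r$ be finite sets, each sufficiently large in terms of $r,c,\varepsilon$. Then every $E\subseteq X_1\times\dots\times X_r$ of density at least $\varepsilon$ contains a product $Y_1\times\dots\times Y_r$ with $|Y_i|=c$ for all $i$.*

*Proof.* We use induction on $r$, the case $r=1$ being trivial. Keep only the $h=\lceil2c/\varepsilon\rceil$ elements of $X_1$ that lie in the most tuples of $E$. The density is still at least $\varepsilon$. Since $c/h\le\varepsilon/2$, at least an $\varepsilon/2$ fraction of the tuples in $X_2\times\dots\times X_r$ extend to a tuple of $E$ in at least $c$ ways. By the pigeonhole principle there is a $c$-set $Y_1$ such that at least an $\varepsilon/2^{h+1}$ fraction of the tuples are extended by every element of $Y_1$. Apply induction to these tuples. ∎

If the tuples of $E$ are edges of a $k$-graph, then the sets $Y_i$ are automatically disjoint and span a complete $k$-partite subgraph. In particular, $\operatorname{ex}(w,F)=o(w^k)$ for every $k$-partite $k$-graph $F$.

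If $(c_1,\dots,c_k)$ is a sum of shapes, with repetition allowed, then $K^{(k)}(c_1,\dots,c_k)$ has a $K$-factor. The next lemma supplies many such vectors.

**Lemma 3.** *For every $c$ there is a positive multiple $\tau=\tau(c)$ of $m$ such that $(\tau+x_1,\dots,\tau+x_k)$ is a sum of shapes whenever the $x_i$ are integers with $|x_i|\le c$ and $m\mid x_1+\dots+x_k$.*

*Proof.* Let $\Lambda\subseteq\mathbb Z^k$ be the group generated by the shapes. It is invariant under permuting coordinates. Subtracting $(b_2,b_1,b_3,\dots,b_k)$ from a shape $(b_1,\dots,b_k)$ shows that $(b_1-b_2)(1,-1,0,\dots,0)\in\Lambda$. As $\gcd(K)=1$, it follows that $\Lambda$ contains $(1,-1,0,\dots,0)$, and hence every integer vector with sum $0$. Shapes have sum $m$, so $\Lambda$ contains every integer vector whose sum is divisible by $m$.

Write each of the finitely many vectors $(x_1,\dots,x_k)$ in the statement as an integer combination of shapes. Add to each of them $\lambda$ times the sum of all shapes, where $\lambda$ is one multiple of $m$ large enough to make all coefficients positive. By symmetry, the added vector has the form $(\tau,\dots,\tau)$. ∎

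Theorem 1 is immediate from Propositions 4 and 5 below.

## 3. If there is no sparse set

**Proposition 4.** *Let $0<\xi<1$, and let $n$ be large in terms of $K$ and $\xi$. If every set of $N$ vertices spans at least $\xi n^k$ edges, then $H$ has a $K$-factor.*

*Proof.* Put $\gamma=\sigma\xi/20$, $t=\tau(m)$ and $t'=\tau(3kt)$. Choose integers $L,j,u$ in this order, each sufficiently large in terms of all the constants before it, and let $n$ be larger still. Let

$$
F=K^{(k)}(t'+La_1,\dots,t'+La_k).
$$

Its order $M=kt'+Lm$ is divisible by $m$. Its first class has size $s=t'+La$, and $s\le(\sigma+\gamma)M$ because $L$ is large. Lemma 3 and the choice of $t'$ give the following property.

**(F)** If we delete at most $3kt$ vertices from $F$, and the number of remaining vertices is divisible by $m$, then what remains has a $K$-factor.

Fix an $F$-tiling of $H$ with as many members as possible. Call the vertex sets of its members *tiles*.

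**Step 1: fewer than $u+M$ vertices are uncovered.**

Suppose otherwise. Split the uncovered vertices into $M$-sets and one set $U$ with $u\le|U|<u+M$. Call these $M$-sets and the tiles *blocks*. Thus $V\setminus U$ is partitioned into $J\le n/M$ blocks.

By (D2), the average of $d(v,U^{k-1})$ over $v\in V$ is at least $\sigma-\gamma$. So at least $(\sigma-2\gamma)n$ vertices $v$ satisfy $d(v,U^{k-1})\ge\gamma$. Let $A$ consist of $\lceil(\sigma-3\gamma)n\rceil$ such vertices outside $U$, and let $B=V\setminus(A\cup U)$. Then $|B|\ge N$, so $e(B)\ge\xi n^k$.

Let $W$ be the union of any $j$ blocks, and put $w=|W|=jM$. We find disjoint copies of $F$ in $W\cup U$ of two kinds.

First, greedily take copies with first class in $A\cap W$ and all other classes in $U$. Let $A'$ and $U'$ be the currently unused parts of $A\cap W$ and $U$. At most $wM$ vertices of $U$ are ever used, so (D1) gives

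$$
d(A',U'^{\,k-1})\ge\gamma-kwM/u\ge\gamma/2 .
$$

Since $j$ is large, Lemma 2 provides another copy as long as $|A'|\ge\gamma w$. So the number $x$ of copies of the first kind satisfies

$$
xs\ge|A\cap W|-\gamma w. \tag{2}
$$

Second, take a maximal $F$-tiling of $H[B\cap W]$, say with $y$ members. At most $yMw^{k-1}$ edges of $H[B\cap W]$ meet these members. The other edges form an $F$-free $k$-graph on at most $w$ vertices, so there are at most $\gamma w^k$ of them. Hence

$$
yMw^{k-1}\ge e(B\cap W)-\gamma w^k. \tag{3}
$$

Now choose the set of $j$ blocks uniformly at random. A vertex of $A$ lies in $W$ with probability $j/J\ge w/n$. An edge of $H[B]$ meets at most $k$ blocks, so it lies in $W$ with probability at least $((j-k)/J)^k\ge\frac12(w/n)^k$. Taking expectations in (2) and (3) gives

$$
\mathbb E\,x\ge\frac{\sigma-4\gamma}{\sigma+\gamma}\,j\ge\Big(1-\frac\xi4\Big)j,
\qquad
\mathbb E\,y\ge\Big(\frac\xi2-\gamma\Big)j>\frac\xi4\,j .
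$$

So $x+y>j$ for some $W$. Replacing the at most $j$ tiles in $W$ by these $x+y$ copies gives a larger $F$-tiling, a contradiction.

In the next two steps we remove a bounded number of copies of $K$, one after another. At each moment, let $Z$ be the union of the *intact* tiles, meaning those that have not yet lost a vertex. Then $|V\setminus Z|$ stays bounded independently of $n$.

**Step 2: covering the uncovered vertices.**

Consider each uncovered vertex $v$ in turn. By (D2) we have $d(v,Z^{k-1})\ge\sigma/2$. Also, every $(k-1)$-set forms an edge with at least $\sigma|Z|/2$ vertices of $Z$. So for at least a $\sigma^2/4$ fraction of the tuples $(z_1,\dots,z_k)\in Z^k$, both $\{v,z_2,\dots,z_k\}$ and $\{z_1,z_2,\dots,z_k\}$ are edges.

Lemma 2, applied to these tuples, gives a copy of $K^{(k)}(a_1,\dots,a_k)$ in $Z$ in which $v$ can replace a vertex of the first class. Make this replacement, and remove the resulting copy of $K$.

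**Step 3: correcting the residues.**

Let $T_1,\dots,T_\ell$ be the tiles that lost vertices in Step 2, so $\ell\le m(u+M)$. Write $T_i'$ for what currently remains of $T_i$. For $i=1,\dots,\ell-1$ in turn, we make $|T_i'|$ divisible by $m$ by removing $kt$ vertices in total from $T_i'\cup T_{i+1}'\cup Z$. Over Steps 2 and 3, each tile therefore loses vertices at most three times, and loses at most $3kt$ vertices in all.

Let $\rho\in\{0,\dots,m-1\}$ be the residue of $|T_i'|$ modulo $m$. Both $T_i'$ and $T_{i+1}'$ have at least $M-3kt$ vertices, which is large because $L$ is large. Since $k\ge3$, (D2) gives

$$
d(T_i',T_{i+1}',Z^{k-2})\ge\sigma/2.
$$

By averaging, there are intact tiles $Z_3,\dots,Z_k$, not necessarily distinct, with $d(T_i',T_{i+1}',Z_3,\dots,Z_k)\ge\sigma/2$. Lemma 2 gives a copy of

$$
K^{(k)}(t+\rho,\ t-\rho,\ t,\dots,t)
$$

whose classes lie in $T_i',T_{i+1}',Z_3,\dots,Z_k$, respectively. It has a $K$-factor because $t=\tau(m)$. Remove it. Since $m\mid t$, the size of $T_i'$ is now divisible by $m$, and each of $Z_3,\dots,Z_k$ has lost a multiple of $m$ vertices.

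At the end, the remainder of every tile other than $T_\ell$ has size divisible by $m$. The same then holds for $T_\ell$, because $m\mid n$ and we have removed only copies of $K$. By (F), the remainder of every tile has a $K$-factor. Together with the removed copies, these form a $K$-factor of $H$. ∎

## 4. If there is a sparse set

**Proposition 5.** *There is $\xi=\xi(K)\in(0,1)$ such that the following holds for large $n$. If some set $B_0$ of $N$ vertices spans fewer than $\xi n^k$ edges, then $H$ has a $K$-factor.*

*Proof.* Let $\beta>0$ be sufficiently small in terms of $K$, and put $\xi=\beta^4$. The constants implicit in $O(\cdot)$ depend only on $K$.

Put $A_0=V\setminus B_0$, so $|A_0|=\sigma n$, and let $p(v)=d(v,B_0^{k-1})$. We have $\sum_{v\in B_0}p(v)=k!\,e(B_0)/N^{k-1}=O(\beta^4n)$, while (D2) gives $\sum_{v\in V}p(v)\ge|A_0|-O(1)$. Hence

$$
\sum_{v\in A_0}\big(1-p(v)\big)+\sum_{v\in B_0}p(v)=O(\beta^4n).
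$$

Let $X$ be the set of vertices whose term on the left exceeds $\beta^2$. Then $|X|=O(\beta^2n)$. Define

$$
A=\{v: p(v)\ge\beta\},\qquad B=V\setminus A,\qquad q=|B|-N=\sigma n-|A| .
$$

The partitions $(A,B)$ and $(A_0,B_0)$ agree outside $X$. In particular $|q|\le|X|$, and $p(v)\ge1-\beta^2$ for all $v\in A\setminus X$.

In Steps 1 and 2 we remove $O(|X|+C)=O(\beta^2n)$ copies of $K$. Let $A'$ and $B'$ denote what currently remains of $A$ and $B$. By (D1), at all times

$$
d(v,B'^{\,k-1})=p(v)+O(\beta^2)\qquad\text{for every }v\in V. \tag{4}
$$

Call $|A'|-\sigma(|A'|+|B'|)$ the *surplus*. It is initially $-q$, and removing a copy of $K$ with exactly $b$ vertices in $A$ changes it by $a-b$. We will bring the surplus to zero and cover $A\cap X$.

**Step 1: raising the surplus to at least $C$.**

We claim that $H[B]$ contains $y=\max\{q+C,0\}$ disjoint copies of $K$. Suppose not. Then $y=q+C\ge1$. Choose a set $S\subseteq B$ of exactly $(y-1)m$ vertices that contains a maximal $K$-tiling of $H[B]$. Then $H[B\setminus S]$ is $K$-free.

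Put $i=\min\{q,1\}$ and $Q=\frac1k\binom{|B|}{k-1}$. We have $1-C\le i\le1$. Since $|S|\ge q-1$, we also have $|B\setminus S|\le N+i\le|B|$. Therefore

$$
e(B\setminus S)\le\operatorname{ex}(N+i,K)\le f(n)\,Q .
$$

By (4), each vertex of $B$ lies in $O(\beta n^{k-1})$ edges of $H[B]$, which is at most $Q/m$. Hence $e(B)\le(f(n)+y-1)Q$.

On the other hand, $|A|=\sigma n-q$, so (1) shows that $H[B]$ has minimum codegree at least $\lfloor f(n)\rfloor+y$. Thus $e(B)\ge(\lfloor f(n)\rfloor+y)Q$, a contradiction.

Remove the $y$ copies. The surplus becomes $ay-q$, which is at least $C$ and is $O(|X|+C)$.

**Step 2: lowering the surplus to zero and covering $A\cap X$.**

We use the following observation.

> For every $v\in A'$ and every shape $(b_1,\dots,b_k)$, there is a copy of $K$ through $v$ with $b_1$ vertices in $A'$ and all its other vertices in $B'$.

To see this, let $Y_1$ consist of $v$ and $b_1-1$ other vertices of $A'\setminus X$. By (4), the fraction of tuples in $B'^{\,k-1}$ that form an edge with every vertex of $Y_1$ is at least $\beta-O(\beta^2)\ge\beta/2$. Lemma 2, applied to these tuples, gives the other $k-1$ classes.

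By the definition of $C$, the surplus is a sum of at most $ay-q$ positive numbers of the form $b-a$, with $b$ an entry of a shape. For each summand $b-a$, use the observation to remove a copy of $K$ with $b$ vertices in $A'$. The surplus is now zero.

Next, as long as $A'\cap X$ contains a vertex $v$, remove a copy of $K$ through $v$ with $a$ vertices in $A'$. This keeps the surplus at zero. At the end we have

$$
A'\cap X=\emptyset,\qquad |A'|=ah,\qquad |B'|=(m-a)h
$$

for some integer $h$ with $n/(2m)\le h\le n/m$.

**Step 3: tiling the rest.**

Call a $k$-set *missing* if it has one vertex in $A'$ and $k-1$ vertices in $B'$ but is not an edge. We first check that

$$
\text{every vertex of }A'\cup B'\text{ lies in }O(\beta n^{k-1})\text{ missing sets.} \tag{5}
$$

For $v\in A'$ this follows from (4), since $v\notin X$. For $v\in B'$, (D2) gives

$$
\sigma n-O(1)\le n\,d(v,B'^{\,k-2},V)\le|A'|\,d(v,B'^{\,k-2},A')+|B'|\,d(v,B'^{\,k-1})+O(\beta^2n).
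$$

Here $|A'|\le\sigma n$, and $d(v,B'^{\,k-1})=O(\beta)$ by (4). So $d(v,B'^{\,k-2},A')\ge1-O(\beta)$, which proves (5).

Identify $V(K)$ with $\mathbb Z_m$. Let $I$ be a class of size $a$ in a $k$-partition of $K$, so every edge of $K$ has exactly one vertex in $I$. Arrange the vertices of $A'\cup B'$ in an array with $h$ rows and with columns indexed by $\mathbb Z_m$, so that $A'$ fills the columns in $I$. Each row is then a map $R\colon\mathbb Z_m\to V$. Call the row *good* if this map is an embedding of $K$ in $H$.

Choose such an arrangement with as many good rows as possible, and suppose that some row $R_0$ is not good. Choose rows $R_1,\dots,R_{m-1}$ independently and uniformly at random, and define

$$
R_i^*(c)=R_{i+c}(c)\qquad(i,c\in\mathbb Z_m).
$$

Fix $i$ and an edge $g$ of $K$. The set $R_i^*(g)$ has one vertex in $A'$ and $k-1$ vertices in $B'$. At most one of its vertices is prescribed by $R_0$, and the others are independent and uniform in their columns. Condition on one of its vertices, choosing the prescribed one if there is one. By (5), $R_i^*(g)$ is missing with probability $O(\beta n^{k-1})/h^{k-1}=O(\beta)$.

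A union bound over $i$ and $g$ shows that, with probability $1-O(\beta)-O(1/n)>0$, the rows $R_0,\dots,R_{m-1}$ are distinct and all of $R_0^*,\dots,R_{m-1}^*$ are good. Replacing the former rows by the latter only permutes entries within columns, and it increases the number of good rows. This is a contradiction.

So every row is good. The rows, together with the copies removed in Steps 1 and 2, form a $K$-factor of $H$. This proves Proposition 5, and with it Theorem 1. ∎
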